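\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic Actions on Fillings of the Poincar\'e Sphere]{Isolated Fixed Points of Cyclic Actions on $E_8$-Fillings of the Poincar\'e Homology Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the Poincar\'e homology sphere bound a simply-connected smooth $4$-manifold $X_0$ with negative definite form $E_8$. We give a short proof that a free $\bZ/p$ action on the boundary has no smooth extension to $X_0$ with only isolated fixed points if $p>7$ is prime, and no homologically trivial one if $p=7$. We cone off the boundary and use one counting argument twice, for instantons on a blow-up and for the Seiberg-Witten equations. The fixed point formula, evaluated at two roots of unity, then allows at most seven fixed points where nine are required.
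\end{abstract}

\maketitle

\section{Introduction}

Gauge theory severely restricts the fixed points of a smooth cyclic action on a definite $4$-manifold. Following work of Fintushel-Stern \cite{FS85} and Furuta \cite{F89}, Hambleton and Lee \cite{HL95} used instantons to show that homologically trivial actions of odd order on closed, simply-connected definite manifolds have the fixed point data of connected sums of linear actions on projective planes. Baraglia \cite{Bar26} has recently obtained this, for prime order, from Seiberg-Witten theory. Anvari \cite{A14,A16} took up the corresponding problem for manifolds bounded by the Poincar\'e sphere $\Sigma=\Sigma(2,3,5)$. In this paper we give short proofs of the results stated in \cite{A14}.

By an \emph{$E_8$-filling} we mean a compact, connected, oriented smooth $4$-manifold $X_0$ with boundary $\Sigma$ and negative definite intersection form $E_8$, such that $X_0/\Sigma$ is simply connected. The last condition holds in particular when $X_0$ is simply connected.

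Let $p>5$ be prime, and regard $G=\bZ/p$ as the group of $p$-th roots of unity. Every free action of $G$ on $\Sigma$ is conjugate to the action $t\cdot(x,y,z)=(t^{15}x,t^{10}y,t^6z)$ on the link of $x^2+y^3+z^5=0$ (see \cite{LS92}; this also follows from the elliptization theorem). We always put the boundary action in this form. An isolated fixed point has \emph{rotation numbers} $(a,b)$, both non-zero modulo $p$, if $t\cdot(z_1,z_2)=(t^az_1,t^bz_2)$ in oriented local coordinates.

\begin{thmA}
Let $p>5$ be prime, and let $\bZ/p$ act smoothly on an $E_8$-filling, freely on the boundary. At every isolated fixed point, $a+b$ is congruent to $\pm1$ or $\pm7$ modulo $p$.
\end{thmA}

\begin{thmB}
If such an action has only isolated fixed points, then it has at most seven. Consequently, a free $\bZ/p$ action on $\Sigma$ has no smooth extension to an $E_8$-filling with only isolated fixed points when $p>7$, and no homologically trivial one when $p=7$.
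\end{thmB}

\begin{corC}
Let $\bZ/p$ act smoothly on $\#^8S^2\times S^2$ with only isolated fixed points. Suppose that $p>7$ is prime, or that $p=7$ and the action is homologically trivial. Then there is no smoothly embedded invariant copy of $\Sigma$ on which the action is free.
\end{corC}

\begin{remark}
The preprint \cite{A14} deduces the non-extension statement from a twisted $G$-signature formula in which the contribution of a fixed sphere omits the degrees of the eigenbundles along it; compare the formula in \cite{AH23}. The published version \cite{A16} gives non-extension for $p=7$, as recorded in \cite[\S2, Question 3]{AH23}. We know of no other proof for $p>7$. The extra hypothesis for $p=7$ is necessary, by Example \ref{ex:seven}.
\end{remark}

We work on the closed orbifold obtained by coning off $\Sigma$. Blowing up a fixed point produces a one-dimensional moduli space of invariant instantons with exactly one reducible. This space cannot be compact, and Theorem A follows by computing the degree of the map $S^3\to S^3$ that describes the bubble. For Theorem B the one further analytic input is the vanishing of the equivariant Dirac index, which comes from the same counting lemma. Thus we need none of the cylindrical-end theory, Taubes gluing, equivariant general position, Floer indices, Chern-Simons calculations or cyclotomic expansions of \cite{A14}.

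Several of the ideas are borrowed. Lemma \ref{lem:count} is the argument of Donaldson \cite{D83} and Fintushel-Stern \cite{FS85}. Proposition \ref{prop:dirac} is an orbifold version of an inequality of Baraglia \cite{Bar21}. The comparison of isotropy representations in Section 4 is used in \cite{HL95,A14}, and the topological study of bubbles at cone points goes back to Fintushel-Lawson \cite{FL86}. The congruence in Lemma \ref{lem:degree} was found by Anvari, using Chern-Simons invariants. For earlier uses of the equivariant Dirac index to obstruct smooth actions see \cite{K11,M24}.

\section{Equivariant Moduli Spaces}

Fix an action on $X_0$ as in Theorem A. Write $\Sigma=S^3/\Gamma$, where $\Gamma\subset SU(2)$ is the binary icosahedral group, a perfect group of order $120$. For $t\in G$ we always denote by $\tau\in G$ the element with $\tau^2=t$. The basic $\Gamma$-invariant polynomials $x,y,z$ have degrees $30,20,12$, so $t$ acts on $S^3/\Gamma$ as the scalar $\tau$.

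The boundary orientation of $\Sigma$ is that of $\partial(B/\Gamma)$, where $B\subset\bC^2$ is the unit ball. Otherwise the union of $X_0$ with the $E_8$ plumbing would contradict Donaldson's theorem \cite{D83}. We may therefore form the closed oriented $G$-orbifold
\[
Z=X_0\cup_\Sigma-(B/\Gamma),
\]
with one cone point $\infty$. Its underlying space is simply connected and $b^+(Z)=0$. Since $\Gamma$ is perfect, $H_1(X_0;\bZ)=0$ and $\chi(X_0)=9$. All metrics will be $G$-invariant, and the usual Sobolev completions are understood.

\begin{lem}\label{lem:count}
Let $S^1$ act smoothly on a separable Hilbert manifold $\cB$, freely away from the fixed set. Let $f$ be an equivariant Fredholm section of a Hilbert bundle over $\cB$, whose zero set is compact and contains exactly one fixed point $z$. Suppose that $df_z$ is the sum of an isomorphism between the $S^1$-fixed subspaces and an operator of complex index $d$ between subspaces on which $S^1$ acts by scalar multiplication. Then $d\le0$.
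\end{lem}

\begin{proof}
Suppose $d>0$, and keep only the component of $\cB$ containing $z$. Fredholm maps are locally proper, so the zero set stays compact under small finite rank perturbations supported near it (cf.\ \cite[\S4.3]{DK90}). In an equivariant chart at $z$, make the second summand of $df_z$ surjective by adding a small complex linear operator of finite rank, multiplied by an invariant cut-off function. This does not change $f$ on the fixed set. The action is free at all other zeros, so finitely many local perturbations on the quotient, chosen by Sard's theorem, make $f$ transverse to zero.

The zero set is now a closed $2d$-manifold on which $S^1$ acts freely except at $z$. Remove an invariant ball about $z$ and divide by $S^1$. The result is a compact manifold with boundary $\bC P^{d-1}$ over which the Hopf bundle extends. This is impossible, because $c_1^{d-1}[\bC P^{d-1}]$ is odd.
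\end{proof}

The orbifold $Z$ is spin, since $X_0$ is even and $\Sigma$ has a unique spin structure. As $p$ is odd, the action lifts uniquely to the spin structure. Let $D$ be the Dirac operator on positive spinors.

\begin{prop}\label{prop:dirac}
Every character of $G$ has multiplicity at most $0$ in $\Ind_GD$.
\end{prop}

\begin{proof}
Let $\cB$ be the space of pairs $(\alpha,\phi)$, where $\alpha$ is an invariant coclosed imaginary $1$-form and $\phi$ is a positive spinor transforming by the given character. The Seiberg-Witten map
\[
f(\alpha,\phi)=\bigl(d^+\alpha-q(\phi),\ D\phi+\alpha\cdot\phi\bigr),
\]
with $q$ the usual quadratic term, takes values in invariant self-dual forms and negative spinors of the same character. It is equivariant for the circle acting on spinors. Its zero set is compact by the standard Weitzenb\"ock estimate, which is unchanged on an orbifold \cite{FF00}. Since $b_1=b^+=0$, the operator $d^+$ is an isomorphism from coclosed $1$-forms to self-dual $2$-forms. So the origin is the only fixed zero, and Lemma \ref{lem:count} applies with $d$ the multiplicity in question.
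\end{proof}

We turn to instantons. Let $x_0\in X_0$ be an isolated fixed point with rotation numbers $(a,b)$. There is a second fixed point $x_1\in X_0$, not necessarily isolated, because $\chi(X_0^G)\equiv9\not\equiv1\pmod p$. Blow up $x_0$ in linear coordinates, obtaining a $G$-orbifold $Y=Z\#\overline{\bC P}{}^2$ with exceptional sphere $C$. The points $y_1=[1:0]$ and $y_2=[0:1]$ of $C$ are fixed.

The line bundle $\cO(C)$ is equivariantly trivial away from $C$, and $t$ acts on its fibres at $y_1,y_2$ by $t^a,t^b$. Twisting by a character, put
\[
L=\cO(C)\otimes\tau^{-(a+b)},\qquad E=L\oplus L^{-1}.
\]
The $SU(2)$ bundle $E$ has charge $c_2(E)=1$, and $\Gamma$ acts trivially on its fibre at $\infty$. The eigenvalues of $t$ on the fibres of $E$ are
\begin{equation}\label{eq:weights}
\tau^{\pm(a-b)}\ \text{ at }y_1\text{ and }y_2,\qquad
\tau^{\pm(a+b)}\ \text{ at }x_1\text{ and }\infty.
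\end{equation}
These two representations are different, since $a,b\not\equiv0\pmod p$. Let $\cM$ be the space of invariant anti-self-dual (ASD) connections on $E$, modulo invariant gauge transformations.

\begin{prop}\label{prop:noncompact}
The moduli space $\cM$ is not compact.
\end{prop}

\begin{proof}
\emph{There is exactly one reducible.} Since $b_1=b^+=0$, the line bundle $L$ has an ASD connection, unique up to gauge, which we make invariant by averaging. It defines a point $[A_0]\in\cM$.

Suppose that an invariant ASD connection is preserved by an invariant gauge transformation other than $\pm1$. The eigenspaces give an invariant parallel splitting $E=N\oplus N^{-1}$ with $c_1(N)^2=-1$. As $E_8$ is even and definite, $c_1(N)=\pm c_1(L)$, and we may take the plus sign. There is then a connection-preserving isomorphism $N\cong L$, under which the two actions of $G$ differ by a character $\tau^j$. By \eqref{eq:weights} at $y_1$ and $y_2$, both $j+(a-b)$ and $j-(a-b)$ lie in $\{\pm(a-b)\}$ modulo $p$. Hence $j\equiv0$, and the connection represents $[A_0]$.

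\emph{Its normal index is $1$.} For an equivariant line bundle $N$, let $I(N)$ be the $G$-index of
\begin{equation}\label{eq:complex}
\Omega^0(N)\longrightarrow\Omega^1(N)\longrightarrow\Omega^2_+(N).
\end{equation}
For the trivial bundle $I(\cO)=1$. In the Atiyah-Bott formula \cite{AB68}, an isolated fixed point with derivative $g\in U(2)$ contributes the eigenvalue on $N$ multiplied by
\begin{equation}\label{eq:local}
\frac{1+\det g}{\det(1-g)}.
\end{equation}
By excision, $I(\cO(2C))-I(\cO)$ can be computed on the blow-up of $S^4$, where the whole diagonal torus of $U(2)$ acts. This also takes care of the case $a\equiv b$. At a generic element $(\lambda,\mu)$ of the torus only $y_1$ and $y_2$ contribute to the difference, giving
\[
\frac{(\lambda^2-1)(1+\mu)}{(1-\lambda)(1-\mu/\lambda)}
+\frac{(\mu^2-1)(1+\lambda)}{(1-\mu)(1-\lambda/\mu)}=-(1+\lambda)(1+\mu).
\]
Restricting to $G$ we get $-I(\cO(2C))=t^a+t^b+t^{a+b}$. Thus $-I(L^2)=1+t^{-a}+t^{-b}$, which contains the trivial character exactly once.

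\emph{Conclusion.} At one of the points $x_1,y_1$ the two characters in \eqref{eq:weights} are distinct. Let $\cB$ be the quotient of the invariant connections by the invariant gauge transformations equal to $1$ at that point. The residual circle $U(1)/\{\pm1\}$ acts on $\cB$, fixing the reducibles and acting freely elsewhere. The zero set of $f(A)=F_A^+$ has quotient $\cM$.

At $A_0$ the deformation complex splits into the invariant parts of the untwisted real complex and of the complex \eqref{eq:complex} for $L^2$. The first gives an isomorphism on the $S^1$-fixed subspaces, since $b_1=b^+=0$. The second gives an operator of complex index $1$. By Lemma \ref{lem:count}, $\cM$ cannot be compact.
\end{proof}

\section{Uhlenbeck Compactification}

We use Uhlenbeck's theorem in the following form. See \cite[\S4.4]{DK90}, and \cite{FS85,FL86} for orbifolds.

\begin{thm}\label{thm:uhl}
Let $A_n$ be ASD connections on $E$. After passing to a subsequence, there are a finite set $S\subset Y$, an ASD connection $A'$ on an orbifold $SU(2)$ bundle $E'$ over $Y$, and isomorphisms $u_n\colon E\to E'$ over $Y-S$, such that $u_n(A_n)\to A'$ smoothly on compact subsets of $Y-S$. The curvature concentrates at each point of $S$ with a positive charge, which is an integer if the point is not $\infty$. These charges and the charge of $A'$ add up to $1$.
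\end{thm}

When the $A_n$ are invariant, all of this can be made equivariant. The concentration set $S$ is invariant. The actions $u_ntu_n^{-1}$ on $E'$ preserve a convergent sequence of connections, so a subsequence converges to an action preserving $A'$, which extends over $S$ by parallel transport. Now regard $E$ and $E'$ as quaternionic line bundles, average $u_n$ over $G$, and rescale it to an isometry. On any given invariant compact subset of $Y-S$, this makes $u_n$ equivariant for large $n$ without changing the limit. In particular $E$ and $E'$ have the same isotropy representations outside $S$, and if $S$ is empty the subsequence converges in $\cM$.

\begin{lem}\label{lem:degree}
Suppose that the $A_n$ are invariant, that $S=\{\infty\}$, and that charge $k/120$ concentrates there. Let $V$ be the fibre of $E'$ at $\infty$, a representation of $\Gamma\times G$. If $\Gamma$ acts trivially on $V$, then $k=120$. Otherwise $k\in\{1,49\}$ and $(a+b)^2\equiv k\pmod p$.
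\end{lem}

\begin{proof}
We have $0<k\le120$. Trivialize $L$ and $E'$ equivariantly over the chart $B$, and let $v$ be a constant unit section of $L$ there. Choose $u_n$ equivariant outside the open cone. Along $\partial B$, the section $u_nv$ is a map $\psi\colon S^3\to S(V)$ to the unit sphere of $V$, with
\[
\psi(\gamma z)=\gamma\cdot\psi(z)\quad(\gamma\in\Gamma),\qquad
\psi(\tau z)=\tau^{a+b}\,\bigl(t\cdot\psi(z)\bigr).
\]

Orient both spheres by the complex structures. We claim that $k=\deg\psi$. By Chern-Weil theory the charge of a bundle is its Euler number. This is the signed count of zeros of a section outside the cone, plus $1/120$ times the count for any extension of its boundary values over $-B$. Extend $v$ to a section of $E$, and carry it to $E'$ by $u_n$ outside the cone. The zeros there agree. Over $-B$ the count is $0$ for $E$ and $-\deg\psi$ for $E'$, which proves the claim.

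If $\Gamma$ acts trivially on $V$, then $\psi$ factors through $S^3/\Gamma$, so $120$ divides $k$.

Otherwise $V$ is one of the two irreducible $2$-dimensional representations of $\Gamma$, both of which are faithful. Then $G$ acts on $V$ by scalars of determinant $1$ and odd order, hence trivially. By obstruction theory, if a finite group acts on two $3$-spheres preserving orientation, freely on the first, then all equivariant maps have the same degree modulo the order of the group \cite[II.4]{tD87}. We compare $\psi$ with the maps $(z_1^r,z_2^r)/|(z_1^r,z_2^r)|$, of degree $r^2$, in suitable unitary coordinates for three subgroups.
\begin{itemize}
\item The binary tetrahedral subgroup has order $24$. Its elements have orders $1,2,3,4,6$, and these orders determine traces in $SU(2)$. So $V$ restricts to the standard representation, and $r=1$ gives $k\equiv1\pmod{24}$.
\item For a subgroup of order $5$, either $r=1$ or $r=2$ is equivariant. So $k\equiv\pm1\pmod5$.
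\item For $G$, any positive $r\equiv a+b\pmod p$ is equivariant. So $k\equiv(a+b)^2\pmod p$.
\end{itemize}
The first two congruences leave only $k=1$ and $k=49$.
\end{proof}

\section{Proof of Theorem A}

By Proposition \ref{prop:noncompact}, some sequence in $\cM$ has a limit as in Theorem \ref{thm:uhl} with $S$ non-empty. The total charge is $1$, so $S$ is a single point.

Suppose that $\Gamma$ acts trivially on the fibre of $E'$ at $\infty$. Then the whole charge concentrates at $S$, by Theorem \ref{thm:uhl} if $S\ne\{\infty\}$ and by Lemma \ref{lem:degree} if $S=\{\infty\}$. So $A'$ is flat, and its holonomy is trivial because the underlying space of $Y$ is simply connected. Every isotropy representation of $E'$ is therefore isomorphic to the representation of $G$ on the parallel sections. But each of the two different representations in \eqref{eq:weights} occurs at two points, and so at a point outside $S$. This is a contradiction.

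Hence $\Gamma$ acts non-trivially, which forces $S=\{\infty\}$. By Lemma \ref{lem:degree}, $(a+b)^2\equiv1$ or $49\pmod p$. \qed

\section{$G$-Index Relations}

From now on the fixed set in $X_0$ consists of $m$ points, with rotation numbers $(a_i,b_i)$. For $t\ne1$ put $c_j=\tau^j+\tau^{-j}$, so that $c_j=c_l$ only when $j\equiv\pm l\pmod p$. Define
\begin{align*}
\nu_i&=\frac{\tau^{a_i+b_i}}{(1-t^{a_i})(1-t^{b_i})}=\frac1{c_{a_i+b_i}-c_{a_i-b_i}},\\
\nu_\infty&=\frac1{120}\sum_{\gamma\in\Gamma}\frac{\tau}{\det(1-\tau\gamma)}
=\frac{\tau^{15}+\tau^{-15}}{(\tau^6-\tau^{-6})(\tau^{10}-\tau^{-10})}.
\end{align*}
The last equality is Molien's formula for the ring of invariants $\bC[x,y,z]/(x^2+y^3+z^5)$, whose Hilbert series is $(1+\tau^{30})/\bigl((1-\tau^{12})(1-\tau^{20})\bigr)$.

\begin{prop}\label{prop:relations}
For every $\tau\ne1$ in $G$,
\[
\sum_ic_{a_i+b_i}\,\nu_i=c_1\nu_\infty\qquad\text{and}\qquad\sum_i\nu_i=\nu_\infty.
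\]
\end{prop}

\begin{proof}
By Kawasaki's theorem \cite{Kaw81}, the index of an elliptic complex on $Z$ is the Atiyah-Singer integral plus $1/120$ times the sum of the Atiyah-Bott terms of the elements $\gamma\ne1$ at the origin of $-B$. Applied to $Z/G$ with each character of $G$ as coefficients, it also gives the trace of $t\ne1$ on the index. This is the sum of the Atiyah-Bott terms at the $m$ fixed points, plus the average over all $\gamma\in\Gamma$ of the terms of $\tau\gamma$.

For $g\in U(2)$, the terms of the Dirac and signature operators are
\[
\frac{\sqrt{\det g}}{\det(1-g)}\qquad\text{and}\qquad\frac{\det(1+g)}{\det(1-g)}.
\]
The square root is fixed by the lift to the spin structure. It is $\tau^{a_i+b_i}$ at the $i$-th point and $\tau$ for $g=\tau\gamma$, since $\Gamma\times G$ has no character of order two. Reversing the orientation changes the signs of these two terms, and replaces \eqref{eq:local} by $1$ minus itself.

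The untwisted complex \eqref{eq:complex} on $Z$ has $G$-index $1$. We obtain
\[
1=\sum_ic_{a_i+b_i}\,\nu_i+(1-c_1\nu_\infty),\qquad
\tr(t\mid\Ind_GD)=\sum_i\nu_i-\nu_\infty.
\]
It remains to show that $\Ind_GD=0$. By Proposition \ref{prop:dirac} it is enough that the numerical index vanish. In $8\Ind D+\Sign Z$ the integrals cancel, leaving
\[
8\Ind D+\Sign Z=-\frac1{120}\sum_{\gamma\ne1}\Bigl(\frac{12}{2-\tr\gamma}-1\Bigr).
\]
The traces $-2,-1,0,1$ occur $1,20,30,20$ times, and each of the four traces $(\pm1\pm\sqrt5)/2$ occurs $12$ times. So the right side is $-(3+80+180+240+576-119)/120=-8$. As $\Sign Z=-8$, we get $\Ind D=0$.
\end{proof}

\section{Proof of Theorem B}

Let $\theta=\pi/p$. Then $-e^{i\theta}$ lies in $G$, and no element of $G$ has smaller real part.

Let $J$ be the set of $i$ with $a_i+b_i\equiv\pm7\pmod p$. By Theorem A all other points have $a_i+b_i\equiv\pm1$. Subtracting $c_1$ times the second relation of Proposition \ref{prop:relations} from the first gives
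\[
(c_7-c_1)\sum_{i\in J}\nu_i=0,
\]
and $c_7\ne c_1$ because $p>3$. If $p>7$, choose $\tau$ with $\tau^7=-e^{i\theta}$, so that $c_7$ is the least of the $c_j$. If $p=7$, then $c_7=2$ is the greatest, for any $\tau\neq1$. In either case the non-zero numbers $\nu_i=1/(c_7-c_{a_i-b_i})$, for $i\in J$, all have the same sign. Hence $J$ is empty.

Now take $\tau=-e^{i\theta}$. Then $c_1$ is the least of the $c_j$, so $-4<c_1-c_{a_i-b_i}<0$ and $\nu_i<-1/4$ for every $i$. Since $p\ge7$, the angles $5\theta$ and $6\theta$ lie in $[\theta,\pi-\theta]$, and so
\[
0<\sin5\theta\le\sin6\theta+\sin\theta\le2\sin6\theta.
\]
The second relation of Proposition \ref{prop:relations} now gives
\[
\frac m4\le-\nu_\infty=\frac{-\cos15\theta}{2\sin6\theta\,\sin10\theta}
=\frac{4\sin^25\theta-1}{4\sin5\theta\,\sin6\theta}
<\frac{\sin5\theta}{\sin6\theta}\le2.
\]
Thus $m\le7$.

For a homologically trivial action the Lefschetz formula gives $m=\chi(X_0)=9$, a contradiction. When $p>7$ every action is homologically trivial, because a non-trivial rational representation of $G$ has dimension at least $p-1>8$. \qed

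\begin{proof}[Proof of Corollary C]
An invariant copy of $\Sigma$ separates $\#^8S^2\times S^2$ into two spin manifolds, each invariant because $p$ is odd. By van Kampen's theorem, each becomes simply connected when its boundary is collapsed. By Rochlin's theorem, each has signature $8$ modulo $16$. The ranks add up to $16$ and the signatures to $0$, so one side is an $E_8$-filling. Its second homology is an invariant summand of that of $\#^8S^2\times S^2$, and Theorem B applies.
\end{proof}

\begin{ex}\label{ex:seven}
Let $p=7$. The action $t\cdot(x,y,z)=(t^{15}x,t^{10}y,t^6z)$ preserves the surface
\[
x^2+y^3+z^5+\varepsilon yz=0,
\]
and is free away from the origin. For small $\varepsilon\ne0$ the only singularity is a node at the origin. Intersect with the unit ball and resolve the node. The result is diffeomorphic to the Milnor fibre, so it is a simply-connected $E_8$-filling. The action has exactly two fixed points, both on the exceptional curve. They have local coordinates $(y,x/y)$ and $(z,x/z)$, and rotation numbers $(3,-2)$ and $(-1,2)$. So homological triviality cannot be dropped from Theorem B when $p=7$.
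\end{ex}

\end{document}
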